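# Dynamic Additive Spanners with a Near-optimal Size-Recourse Trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplicative spanners of near-optimal size can be maintained in a fully dynamic graph with $O(\log n)$ amortized recourse, i.e., edge changes per update [Bhattacharya, Saranurak, and Sukprasert ESA'22]. For spanners with constant *additive* error, we are aware of nothing beyond the two trivial strategies: keep the whole graph, or recompute a spanner with $O(n^{4/3})$ edges after each update.

We determine the trade-off between size and recourse for additive spanners: their product is essentially $n^2$. For every constant $\varepsilon>0$ and every $s\ge n^{4/3+\varepsilon}$, we give a deterministic algorithm that maintains a spanner with constant additive error and $O(s)$ edges using $O((n^2/s)^{1+\varepsilon}\log n)$ amortized recourse. We also prove unconditionally that $n^{2-o(1)}/s$ recourse is necessary, even if the error is $n^{o(1)}$ and all updates are known in advance. Finally, we show that error $+2$ behaves differently. Its optimal recourse is $\tilde\Theta(n)$ at every size from $O(n^{3/2})$ to $n^2/40$.

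## 1 Introduction

A sparse subgraph is often used in place of a dense network, for example as a routing overlay or as the input of another algorithm. When the network changes, every change to the subgraph must be passed on to whatever is built on top of it. The number of such changes per update, called the *recourse*, is therefore a basic cost of a dynamic sparsifier. It also lower bounds the update time of any algorithm that maintains the sparsifier explicitly.

For distances, the standard sparsifiers are spanners. Dynamic *multiplicative* spanners have a long history [AFI06, Elk11, BKS12, FG19, CP26], and their amortized recourse is well understood. Bhattacharya, Saranurak, and Sukprasert [BSS22] deterministically maintain stretch $2k-1$ and size $O(n^{1+1/k}\log n)$ with $O(\log n)$ recourse.

This paper is about the much stronger *additive* guarantee. Given an unweighted undirected graph $G$ with $n$ vertices, a subgraph $H$ is a *$+\beta$ spanner* if $\operatorname{dist}_H(u,v)\le \operatorname{dist}_G(u,v)+\beta$ for all $u,v$. Every graph has a $+2$ spanner with $O(n^{3/2})$ edges [ACIM99, EP04] and a $+6$ spanner with $O(n^{4/3})$ edges [BKMP10]. The exponent $4/3$ cannot be lowered even for error $n^{o(1)}$ [AB17].

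In the fully dynamic problem, $G$ starts empty and undergoes edge insertions and deletions, and we must output a spanner after each update. The *amortized recourse* is the total number of edges that enter or leave the spanner, divided by the number of updates.

Little is known here. Existing dynamic algorithms settle for near-additive $(1+\varepsilon,\beta)$ guarantees, and the known lower bounds concern running time and are conditional [BHP+21]. Fault-tolerant spanners do not help much, because tolerating $f$ faults with $n^{2-\varepsilon}$ edges forces error $\Omega(\varepsilon f)$ [BGPV17]. To the best of our knowledge, the best recourse known for constant error and truly subquadratic size is the $O(n^{4/3})$ of recomputation, and no unconditional lower bound excludes $O(\log n)$. This leads to the following question:

> *How much recourse is needed to maintain an additive spanner of a given size?*

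We answer it with nearly matching bounds. The first is an algorithm.

**Theorem 1.** *For all integers $k\ge1$ and $1\le d\le n$, there is a deterministic algorithm that maintains a $+14(2^k-1)$ spanner of a fully dynamic $n$-vertex graph with*
$$O\big(nd+(n/d)^{2+1/k}\log n\big)\ \text{edges}\qquad\text{and}\qquad O\big((n/d)^{1+1/k}\log n\big)\ \text{amortized recourse.}$$

Being deterministic, the algorithm works against an adaptive adversary. It spends polynomial time per update. Taking $d=\lceil s/n\rceil$ and $k=\lceil1/\varepsilon\rceil$ gives the bound in the abstract for $s\le n^2$.

Two features of multiplicative spanners are missing in the additive setting. First, additive stretch cannot be checked edge by edge. The known constructions buy whole paths, and one deletion can break a large share of the paths bought. Second, the union of additive spanners of two graphs need not be an additive spanner of their union, so the usual reduction to the deletion-only case fails.

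One greedy rule handles both issues. We buy a path only if it is profitable *from the viewpoint of every vertex on it or next to it*. As a result, little is ever invested in the paths through any one vertex.

Our second result shows that neither randomization nor knowledge of the future can do much better.

**Theorem 2.** *For every integer $2\le\beta\le n$ and every $s\ge n^{4/3}$, there is a sequence of $\operatorname{poly}(n)$ updates on $n$ vertices for which every sequence of $+\beta$ spanners with at most $s$ edges has amortized recourse at least*
$$\frac{n^2}{s}\cdot 2^{-O(\sqrt{\log n\log\beta})}.$$

To compare the two theorems, let $\beta=n^{o(1)}$ tend to infinity arbitrarily slowly. For every constant $4/3\le\sigma<2$, the optimal recourse at size $n^{\sigma+o(1)}$ is then $n^{2-\sigma\pm o(1)}$. In particular, it is $n^{2/3\pm o(1)}$ at the smallest possible size. For a fixed large $\beta$, the exponents in our upper and lower bounds differ by $O(1/\log\beta)$.

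Some dependence on the error is unavoidable. For error $+2$, extra edges essentially do not reduce the recourse.

**Theorem 3.** *There is a deterministic algorithm that maintains a $+2$ spanner of a fully dynamic $n$-vertex graph with $O(n^{3/2})$ edges and $O(n\log n)$ amortized recourse. Conversely, maintaining a $+3$ spanner with at most $n^2/40$ edges requires $\Omega(n)$ amortized recourse, even offline.*

See Table 1 for a summary.

| Ref. | Error | Size | Amortized recourse |
|---|---|---|---|
| **Deterministic algorithms** | | | |
| Recomputing [ACIM99, EP04] | $2$ | $O(n^{3/2})$ | $O(n^{3/2})$ |
| Recomputing [BKMP10] | $6$ | $O(n^{4/3})$ | $O(n^{4/3})$ |
| Theorem 1 | $2^{O(1/\varepsilon)}$ | $O(s)$, for $s\ge n^{4/3+\varepsilon}$ | $O((n^2/s)^{1+\varepsilon}\log n)$ |
| Theorem 3 | $2$ | $O(n^{3/2})$ | $O(n\log n)$ |
| **Offline lower bounds** | | | |
| Theorem 2 | $n^{o(1)}$ | $s\ge n^{4/3}$ | $n^{2-o(1)}/s$ |
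| Theorem 3 | $3$ | $n^2/40$ | $\Omega(n)$ |

*Table 1: The recourse of fully dynamic additive spanners.*

**Organization.** We prove Theorem 1 in Section 2, Theorem 2 in Section 3, and Theorem 3 in Section 4. Appendix A proves a standard lemma on average-free sets.

## 2 Constant Error with Near-optimal Recourse

Our algorithm follows the path-buying approach of Baswana et al. [BKMP10]. As in Knudsen's version [Knu14], we measure the profit of a path through its neighbors. The new ingredient is the buying rule of Section 2.2.

### 2.1 Blocks, Light Edges, and Footprints

We order edges by insertion time. An edge that is deleted and inserted again counts as a new edge.

**Blocks.** We split the insertions made so far into consecutive *blocks* using the logarithmic method [BS80], which was applied to spanners in [BKS12].

Fix a period $\tau\le n^2$. The oldest block is the *base block*, which is initially empty. Each insertion creates a block of size one. While the two newest non-base blocks contain equally many insertions, we merge them. After every $\tau$ updates, we merge all blocks into a new base block. A merge destroys the blocks involved and creates a new one.

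For a block $I$, let $G_I$ consist of the current edges that were inserted in $I$ or earlier. The *block of a path* is the block containing its newest edge. The following is immediate.

**Observation 4.**
1. *There are $O(\log n)$ blocks at any time, and each insertion belongs to $O(\log n)$ non-base blocks over time.*
2. *While $I$ exists, $G_I$ only loses edges. If $e\in G_I$, then every current edge older than $e$ is in $G_I$.*
3. *A shortest path of $G$ whose block is $I$ is a shortest path of $G_I$.*

In this section we set
$$\tau=n^2,\qquad K=\lceil(3n/d)^{1/k}\rceil,\qquad B=3Kn/d.$$

**Light and Heavy Edges.** A current edge is *light* if it is among the $d$ oldest current edges at one of its endpoints. Otherwise it is *heavy*. There are at most $nd$ light edges. A light edge stays light until it is deleted, and each update makes at most two edges light.

If $u$ is an endpoint of a heavy edge, let $N(u)$ be the set of $d$ neighbors joined to $u$ by its $d$ oldest edges.

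**Prices and Footprints.** The *price* $\ell(P)$ of a path $P$ is its number of heavy edges. The endpoints of these edges are the *heavy vertices of $P$*. For $u\in P$, define $N_P[u]=\{u\}\cup N(u)$ if $u$ is a heavy vertex of $P$, and $N_P[u]=\{u\}$ otherwise. The *footprint* of $P$ is
$$Z(P)=\bigcup_{u\in P}N_P[u].$$

**Observation 5.**
1. *If $P\subseteq G_I$ and $w\in N_P[u]$, then either $w=u$ or $uw$ is a light edge of $G_I$.*
2. *If $P$ is a shortest path of $G$ and $X$ is a set of heavy vertices of $P$, then $|\bigcup_{u\in X}N(u)|\ge d|X|/3$. In particular, $\ell(P)<3n/d\le K^k$.*

*Proof.* For the first item, the $d$ oldest edges at $u$ are older than any heavy edge of $P$ at $u$, so Observation 4(2) applies. For the second, any vertex is adjacent to at most three vertices of a shortest path. Moreover, a path of price $\ell\ge1$ has more than $\ell$ heavy vertices. ∎

### 2.2 The Greedy Algorithm

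Each block $I$ owns a collection $\mathcal P_I$ of *bought* paths, which is empty when $I$ is created. The spanner $H$ consists of all light edges and all edges of paths in these collections. For a vertex $z$, let
$$\operatorname{Old}_I(z)=\bigcup\{Z(Q): Q\in\mathcal P_I,\ z\in Z(Q)\}.$$

**The Buying Rule.** Let $P$ be a shortest path of $G$ with block $I$ and $\ell(P)\ge1$. We call $P$ *profitable* if
$$|Z(P)\setminus \operatorname{Old}_I(z)|\ \ge\ \frac{d\,\ell(P)}{3K}\qquad\text{for every } z\in Z(P). \tag{1}$$

**The Repair Subroutine.** Given a shortest path $P$ of $G$ from $x$ to $y$, the subroutine $\mathrm{Repair}(P)$ works as follows.

1. If $\ell(P)=0$, return. Otherwise, let $I$ be the block of $P$.
2. If $P$ is profitable, add it to $\mathcal P_I$ and return.
3. Choose $z\in Z(P)$ violating (1), and $c\in P$ with $z\in N_P[c]$. Call a vertex $u\in P$ *covered* if $u=c$ or $N_P[u]\cap\operatorname{Old}_I(z)\neq\emptyset$. Let $a$ and $b$ be the first and last covered vertices of $P$. Call $\mathrm{Repair}(P[x,a])$ and $\mathrm{Repair}(P[b,y])$.

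**Handling an Update.** If the update deletes an edge $uv$, we first discard every bought path that contains $u$ or $v$. For either type of update, we then update $G$, the light edges, and the blocks, discarding the paths of every destroyed block. Finally, for each connected pair of vertices, we call $\mathrm{Repair}$ on one shortest path between them.

**Observation 6.** *While a path $Q$ is in $\mathcal P_I$, it is a shortest path of $G_I$ and contains an edge inserted in $I$. Its heavy edges and the sets $N_Q[u]$ do not change during this time.*

*Proof.* No edge incident to a vertex of $Q$ has been deleted since $Q$ was bought, so the first claim follows from Observation 4. Insertions do not change the age rank of an existing edge at either endpoint, which gives the second claim. ∎

### 2.3 Analysis of Size and Recourse

The key lemma says that the paths near any one vertex are cheap in total. Its proof uses an argument that [BSS22] applied to the edges of the greedy multiplicative spanner: the surviving choices of a greedy process still pass the greedy test in their original order.

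**Lemma 7 (Load).** *At all times, for every block $I$ and vertex $z$,*
$$\sum_{Q\in\mathcal P_I:\ z\in Z(Q)}\ell(Q)\le B.$$

*Proof.* List these paths as $Q_1,\dots,Q_r$ in order of purchase. When $Q_j$ was bought, $Q_1,\dots,Q_{j-1}$ were in $\mathcal P_I$ and had the same footprints as now. So $\operatorname{Old}_I(z)$ contained these footprints, and (1) gives
$$\Big|Z(Q_j)\setminus\bigcup_{i<j}Z(Q_i)\Big|\ge \frac{d\,\ell(Q_j)}{3K}.$$
The sets on the left are disjoint for different $j$, so their sizes sum to at most $n$. ∎

**Lemma 8 (Size).** *$H$ has $O(nd+(nB/d)\log n)$ edges.*

*Proof.* Every bought path has a heavy vertex, so its footprint has at least $d$ vertices. Summing Lemma 7 over all $z$ gives $d\sum_{Q\in\mathcal P_I}\ell(Q)\le nB$. Hence each of the $O(\log n)$ blocks contributes at most $nB/d$ heavy edges. ∎

**Lemma 9 (Recourse).** *The total recourse over $U$ updates is $O(UB\log n)$.*

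*Proof.* The set of light edges changes $O(U)$ times. Apart from this, buying or discarding a path $Q$ changes at most $\ell(Q)$ edges of $H$. Every bought path is either discarded or still present at the end, so it suffices to bound the total price of these two kinds of paths.

Each path in $\mathcal P_I$ contains a current edge inserted in $I$. Applying Lemma 7 to one endpoint of each such edge gives
$$\sum_{Q\in\mathcal P_I}\ell(Q)\ \le\ B\cdot\#\{\text{current edges inserted in } I\}. \tag{2}$$

There are four contributions.

- By Lemma 7, a deletion discards price at most $2B$ from each block. The total is $O(UB\log n)$.
- By (2) and Observation 4(1), merges of two non-base blocks discard total price $O(UB\log n)$.
- By (2), creating a base block discards price at most $Bn^2$. This happens once every $n^2$ updates.
- By (2), the paths present at the end have total price at most $UB$. ∎

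### 2.4 Analysis of the Error

It remains to show that declining an unprofitable path is harmless. The paths already bought provide a good detour around all but a $1/K$ fraction of its heavy edges.

**Lemma 10.** *In step 3 of $\mathrm{Repair}(P)$,*
$$\operatorname{dist}_H(a,b)\le\operatorname{dist}_P(a,b)+14\qquad\text{and}\qquad \ell(P[x,a])+\ell(P[b,y])<\ell(P)/K.$$

*Proof.* We first claim that every covered vertex $u$ satisfies
$$\operatorname{dist}_H(u,z)\le \operatorname{dist}_P(u,c)+7. \tag{3}$$
For $u=c$, this follows from Observation 5(1).

Otherwise, pick $w\in N_P[u]\cap\operatorname{Old}_I(z)$. Some $Q\in\mathcal P_I$ has both $w$ and $z$ in its footprint, say $w\in N_Q[p]$ and $z\in N_Q[q]$. By Observation 5(1), each of the pairs $uw$, $wp$, $qz$, $zc$ is either a single vertex or a light edge of $G_I$. Since $Q$ is a shortest path of $G_I$ and $P\subseteq G_I$,
$$\operatorname{dist}_Q(p,q)=\operatorname{dist}_{G_I}(p,q)\le 2+\operatorname{dist}_P(u,c)+2.$$
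The walk that goes from $u$ through $w$ to $p$, follows $Q$ to $q$, and ends at $z$ lies in $H$. Its length is at most $\operatorname{dist}_Q(p,q)+3$, which proves (3).

As $c$ is covered, it lies between $a$ and $b$ on $P$. Adding (3) for $u=a$ and $u=b$ gives the first inequality.

For the second, let $X$ be the set of uncovered heavy vertices of $P$. For each $u\in X$ we have $N(u)\subseteq Z(P)\setminus\operatorname{Old}_I(z)$. Since $z$ violates (1), Observation 5(2) gives $d|X|/3<d\,\ell(P)/(3K)$, that is, $|X|<\ell(P)/K$. Map each heavy edge of $P[x,a]$ to its endpoint nearer to $x$, and each heavy edge of $P[b,y]$ to its endpoint nearer to $y$. This is an injection into $X$. ∎

**Proof of Theorem 1.** We show by induction on $i$ that if $\ell(P)<K^i$, then after $\mathrm{Repair}(P)$,
$$\operatorname{dist}_H(x,y)\le\operatorname{dist}_G(x,y)+14(2^i-1).$$
Note that $\mathrm{Repair}$ never removes an edge from $H$.

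If the call returns in step 1 or 2, then $P\subseteq H$. This includes the case $i=0$. Otherwise, both recursive calls are on shortest paths of price less than $K^{i-1}$, by Lemma 10. The error is then at most $2\cdot14(2^{i-1}-1)+14=14(2^i-1)$.

By Observation 5(2), we may take $i=k$ for every shortest path, which gives the claimed error. Since $B=O((n/d)^{1+1/k})$, Lemmas 8 and 9 give the size and the recourse.

Finally, the recursion has depth $O(\log n)$ because $K\ge2$, and the calls at each depth are on edge-disjoint subpaths. So each update takes polynomial time. ∎

## 3 A Nearly Matching Lower Bound

We start from a variant of the static hard instance of Abboud and Bodwin [AB17], which builds on the alternation product of Hesse [Hes03]. Roughly, it has $N^3$ vertices and needs $N^4$ edges. We cut it into stages that meet at only about $N^2$ terminals, and we overlay many colored copies of each stage. Rewiring the terminals then takes about $N^2$ updates and makes a fresh set of about $N^4$ edges necessary.

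We need the following form of Behrend's construction [Beh46], proved in Appendix A.

**Lemma 11.** *For integers $1\le N\le n$ and $2\le\beta\le n$, there is a set $A\subseteq\{1,\dots,N\}$ with $|A|\ge N\cdot2^{-O(\sqrt{\log n\log\beta})}$ and the following property. If $a_1,\dots,a_\beta,a\in A$ and $a_1+\dots+a_\beta=\beta a$, then $a_1=\dots=a_\beta=a$.*

**Parameters.** Let $N=\lfloor n/(16\beta^3\sqrt s)\rfloor$. If $N=0$, then $n^2/s=O(\beta^6)$. In this case it suffices to insert and delete one edge repeatedly, which forces recourse $1$. So assume $N\ge1$, take $A$ from Lemma 11, and set
$$M=\beta N,\qquad R=\Big\lceil \frac{2\sqrt s}{M|A|}\Big\rceil.$$

**The Fixed Part.** There are $\beta$ disjoint *stages* and $R$ *colors*. Stage $h$ consists of the following.

- For each $u\in\mathbb Z_M^2$ and color $i$, there are two *terminals*, $\mathrm{in}_h(u,i)$ and $\mathrm{out}_h(u,i)$.
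- For each $z\in\mathbb Z_M^2$, $a\in A$, and color $i$, there is a *left port* $\lambda_h(z,a,i)$ and a *right port* $\rho_h(z,a,i)$.
- The port $\lambda_h(z,a,i)$ is joined to $\mathrm{in}_h(z-(a,0),i)$, and $\rho_h(z,a,i)$ is joined to $\mathrm{out}_h(z+(0,a),i)$. Each connection is a path of $\beta$ edges with new internal vertices, which we call a *tube*.
- For each $z$, every left port $\lambda_h(z,a,i)$ is adjacent to every right port $\rho_h(z,b,j)$. We call this a *cross edge of type $(i,j)$*.

The number of vertices is at most
$$4\beta^2RM^2|A|\ \le\ 8\beta^3N\sqrt s+4\beta^4N^3\ \le\ n.$$
Here the first term is at most $n/2$ by the choice of $N$. The second is at most $n/2$ because $s\ge n^{4/3}$ implies $N\le n^{1/3}/(16\beta^3)$. We pad the graph with isolated vertices.

The number of cross edges is $C=\beta R^2M^2|A|^2\ge4s$.

**Configurations.** For colors $i$ and $j$, the graph $G_{ij}$ consists of the fixed part and the *links*
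$$\mathrm{out}_h(u,j)\ \text{–}\ \mathrm{in}_{h+1}(u,i)\qquad\text{for all }u\in\mathbb Z_M^2\text{ and }1\le h<\beta.$$

**Lemma 12.** *Every $+\beta$ spanner $H$ of $G_{ij}$ contains at least half of the cross edges of type $(i,j)$.*

*Proof.* Arrange the vertices in layers, stage by stage, in the order in-terminals, tubes, left ports, right ports, tubes, out-terminals. Every edge joins consecutive layers, so it is traversed either *forward* or *backward*.

Fix $u\in\mathbb Z_M^2$ and $a,b\in A$, and put $z_h=u+(h-1)(a,b)+(a,0)$. Let $\pi(u,a,b)$ be the forward path from $\mathrm{in}_1(u,i)$ to $\mathrm{out}_\beta(u+\beta(a,b),j)$ that uses, in each stage $h$, the cross edge
$$e_h=\lambda_h(z_h,a,i)\ \text{–}\ \rho_h(z_h,b,j).$$
It is a shortest path. Each cross edge of type $(i,j)$ determines $h$, $z_h$, $a$, $b$, and hence $u$, so it lies on exactly one such path. It therefore suffices to show that $H$ contains at least half of $e_1,\dots,e_\beta$.

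Let $\pi'$ be a shortest path in $H$ between the endpoints of $\pi(u,a,b)$. It is longer than $\pi(u,a,b)$ by at most $\beta$, so it has at most $\beta/2$ backward edges.

A simple path between terminals that enters a tube must traverse all $\beta$ of its edges. So $\pi'$ traverses tubes only forward. It cannot traverse a link backward either, since it would first have to reach the link's in-terminal backward through a tube.

Hence $\pi'$ visits the stages in order. In stage $h$, it starts at an in-terminal of color $i$ and follows a tube to some port $\lambda_h(z,a_h,i)$. It then moves along cross edges, which do not change $z$, to some port $\rho_h(z,b_h,j')$, and follows a tube to an out-terminal. This terminal either has a link or is the end of $\pi'$, so $j'=j$.

Stage $h$ thus shifts the position in $\mathbb Z_M^2$ by $(a_h,b_h)$. It follows that $\sum_h a_h\equiv\beta a$ and $\sum_h b_h\equiv\beta b \pmod M$. All four quantities lie in $[1,M]$, so the congruences are equalities. Lemma 11 gives $a_h=a$ and $b_h=b$ for every $h$.

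So in each stage $h$, the path $\pi'$ travels along cross edges from one endpoint of $e_h$ to the other. If $e_h\notin H$, this requires a backward edge. That can happen in at most $\beta/2$ stages. ∎

**Proof of Theorem 2.** We first insert the fixed part, using fewer than $n^2$ updates. We then run $n^2$ *rounds*. In a round, for each of the $R^2$ pairs $(i,j)$ in turn, we insert the links of $G_{ij}$ and then delete them. A round has at most $2\beta M^2R^2$ updates, so the whole sequence has at most $4n^2\beta M^2R^2$ updates.

By Lemma 12, at least $C/2$ distinct cross edges belong to the spanner at some point of each round. At most $s\le C/4$ of them are present when the round starts. So each round has recourse at least $C/4$, and the amortized recourse is at least
$$\frac{C/4}{4\beta M^2R^2}=\frac{|A|^2}{16}.$$
The theorem follows from $N\ge n/(32\beta^3\sqrt s)$, Lemma 11, and $\log\beta\le\sqrt{\log n\log\beta}$. ∎

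## 4 $+2$ Spanners with Near-optimal Recourse

In this section we prove Theorem 3.

### 4.1 The Algorithm

The static construction [ACIM99, EP04] takes shortest-path trees from $O(\sqrt n)$ sources. A single deletion can change all of these trees. However, if ties are broken consistently, it removes fewer than $n$ edges from their union.

**Canonical Paths.** Give the $t$-th inserted edge weight $1+2^{-t}$. In any subgraph, the minimum-weight path between two connected vertices is unique and has the fewest edges. We call it *canonical*. Subpaths of canonical paths are canonical, and the canonical paths from a fixed vertex form a tree.

**The Spanner.** We use the blocks of Section 2.1 with period $\tau=\lceil\sqrt n\,\rceil$.

When a base block $I_0$ is created, we unmark all vertices. While some vertex has at least $\sqrt n$ unmarked neighbors, we make it a *center* and mark these neighbors. This gives at most $\sqrt n$ centers. Let $E_0$ be the set of edges of $G_{I_0}$ with an unmarked endpoint. Every vertex has fewer than $\sqrt n$ unmarked neighbors in $G_{I_0}$, so $|E_0|\le n^{3/2}$.

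The *sources* of $I_0$ are the centers and the endpoints of all edges deleted since $I_0$ was created. The sources of any other block are the endpoints of the edges inserted in it.

Let $H_I$ be the union of the canonical paths of $G_I$ that start at a source of $I$. We maintain
$$H=E_0\cup\bigcup_I H_I.$$
All blocks together have $O(\sqrt n)$ sources, so $H$ has $O(n^{3/2})$ edges.

**Lemma 13 (Error).** *$H$ is a $+2$ spanner of $G$.*

*Proof.* Let $P$ be a shortest path from $x$ to $y\ne x$, and let $I$ be its block. If $I=I_0$ and $P$ has no marked vertex, then $P\subseteq E_0$.

Otherwise, we claim that some source $r$ of $I$ is within distance one of $P$ in $G_I$. If $I\ne I_0$, take an endpoint of the newest edge of $P$. If $I=I_0$, take a marked vertex $u\in P$. Either the edge between $u$ and the center that marked it is still in $G_{I_0}$, or it was deleted and $u$ itself is a source.

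Therefore
$$\operatorname{dist}_H(x,y)\le\operatorname{dist}_{G_I}(x,r)+\operatorname{dist}_{G_I}(r,y)\le\operatorname{dist}_G(x,y)+2.\qquad∎$$

**Lemma 14 (Recourse).** *The amortized recourse is $O(n\log n)$.*

*Proof.* While a block $I$ exists, edges leave $H_I$ only because of deletions. Suppose $uv$ is deleted. Canonical paths that avoid $uv$ remain canonical. A canonical path that contains $uv$ consists of two canonical paths starting at $u$, so it lies in the tree of canonical paths from $u$ before the deletion. Hence fewer than $n$ edges leave $H_I$.

Every edge that enters $H_I$ either leaves in this way or belongs to its final version. So the total number of changes to $H_I$, including its creation and destruction, is at most
$$2n\cdot\big(\text{final number of sources of } I+\text{number of deletions while } I\text{ exists}\big).$$
By Observation 4(1), each update contributes $O(\log n)$ to the parenthesized sum, over all blocks together. The centers and the set $E_0$ cost a further $O(n^{3/2})$ changes once every $\tau$ updates. ∎

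### 4.2 The Lower Bound

Let $q=\lfloor n/4\rfloor$. Take disjoint sets $X$, $\{a_1,\dots,a_q\}$, $\{b_1,\dots,b_q\}$, and $Y$, each of size $q$. Insert all edges between $X$ and the $a_i$, and all edges between the $b_i$ and $Y$. In a *round*, for $i=1,\dots,q$, we insert the edge $a_ib_i$ and then delete it.

While $a_ib_i$ is present, any $x\in X$ and $y\in Y$ are at distance $3$. If a subgraph misses both $xa_i$ and $b_iy$, then their distance in it is at least $3+1+3=7$. So a $+3$ spanner contains all $q$ edges between $a_i$ and $X$, or all $q$ edges between $b_i$ and $Y$.

Thus at least $q^2$ distinct edges belong to the spanner during a round. For large $n$, at most $n^2/40\le q^2/2$ of them are present when the round starts. So each round of $2q$ updates has recourse at least $q^2/2$. After $q$ rounds, we have made $4q^2$ updates in total and forced recourse at least $q^3/2$. This completes the proof of Theorem 3. ∎

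## 5 Conclusion

We showed that, once the additive error is a large constant, the best amortized recourse at size $s$ is essentially $n^2/s$. The upper bound is deterministic and the lower bound holds offline, so the type of adversary makes almost no difference.

Two questions remain. First, we do not know the exact trade-off for any fixed $\beta\ge4$. Is there a constant error for which $\tilde O(n^2/s)$ recourse is possible? Second, our algorithms may buy many paths after a single deletion. It would be interesting to obtain the same trade-off with worst-case recourse.

## A Proof of Lemma 11

Let $m=\lceil\sqrt{\log n/\log\beta}\,\rceil$ and $r=\lfloor N^{1/m}/\beta\rfloor$. Each of $(2\beta)^m$, $m$, and $N^{2/m}$ is at most $2^{O(\sqrt{\log n\log\beta})}$. If $r=0$, then $N<\beta^m$ and $A=\{1\}$ suffices.

Otherwise, the vectors in $\{0,\dots,r-1\}^m$ have at most $mr^2$ different squared norms. Since $r\ge N^{1/m}/(2\beta)$, some sphere centered at the origin contains a set $W$ of these vectors with
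$$|W|\ \ge\ \frac{r^m}{mr^2}\ \ge\ \frac{N}{(2\beta)^m\,m\,N^{2/m}}.$$

Read each vector of $W$ as an integer in base $\beta r$ and add one. Since $(\beta r)^m\le N$, this gives a set $A\subseteq\{1,\dots,N\}$ with $|A|=|W|$.

Adding $\beta$ of these digit vectors produces no carries. So $a_1+\dots+a_\beta=\beta a$ means that the vector of $a$ is the average of the vectors of $a_1,\dots,a_\beta$. All these vectors lie on one sphere, and by strict convexity they are equal. ∎
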